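\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tS}{\widetilde{\mathfrak S}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Tp}{\mathrm T_p}
\newcommand{\Vp}{\mathrm V_p}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
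\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Specialization of Selmer groups]{Specialization of Selmer groups over $\Z_p^d$-extensions: arbitrary reduction and arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global field $K$, and let $X_L$ be its dual $p$-primary Selmer group over a $\Z_p^d$-extension $L/K$ with finite ramification locus. Tan's specialization formula compares the characteristic ideal of $X_L$ with the one attached to an intermediate $\Z_p^e$-extension, provided that the ramified places are good ordinary or split multiplicative. We prove the formula, with explicit local factors, under no condition on the reduction of $A$. We also refine it to an identity of non-zero ideals, involving the torsion submodules and a regulator, which holds whatever the ranks are. In characteristic $p$ we determine when $X_L$ is finitely generated, and show that otherwise it is the direct sum of a finitely generated module and a product of copies of the Iwasawa algebra.
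\end{abstract}
\maketitle

\section{Main Results}

Let $A$ be an abelian variety of dimension $g$ over a global field $K$, let $p$ be a prime number, and let $L/K$ be a $\Z_p^d$-extension with Galois group $\Gamma$ and finite ramification locus $S$. Write $X_L$ for the Pontryagin dual of $\Sel_{p^\infty}(A/L)$. Tan \cite[Theorem 1]{tan14} compared the characteristic ideals of $X_L$ and $X_{L'}$, for an intermediate $\Z_p^e$-extension $L'/K$, assuming that $A$ has good ordinary or split multiplicative reduction at each place of $S$. In this paper we remove that assumption (Theorem \ref{t:main}).

Like Tan's formula, the resulting identity reads $0=0$ if $X_L$ is not torsion. We deduce it from a finer identity in which no factor is ever zero (Theorem \ref{t:refined}). Neither theorem restricts $A$, $p$ or the characteristic of $K$.

\subsection{Notation}
Fix $L'$, with $0\leq e<d$. Put $\Gamma'=\Gal(L'/K)$, $\Psi=\Gal(L/L')$, $\Lambda=\Z_p[[\Gamma]]$ and $\Lambda'=\Z_p[[\Gamma']]$, and let $p_{L/L'}:\Lambda\to\Lambda'$ be the projection. For a place $v$ of $K$, the decomposition groups are $\Gamma_v$, $\Gamma'_v$ and $\Psi_v=\Psi\cap\Gamma_v$. We write $L_v$ and $L'_v$ for the corresponding algebraic extensions of $K_v$. If $v$ is finite, $c_v$ is the Tamagawa number of $A/K_v$. The dual of $A$ is $A^t$, the absolute Galois group of a field $F$ is $G_F$, and the cohomology of a group scheme is flat cohomology.

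For an abelian group $H$ we write $H_p$ for the $p$-primary torsion, $H^\wedge$ for the $p$-adic completion and $\Tp H$ for the Tate module, and we put $\Vp H=\Q_p\otimes\Tp H$. Pontryagin duals are denoted by ${}^\vee$. For a module $M$ over an Iwasawa algebra, $M_\tor$ is the torsion submodule and $M_\tf=M/M_\tor$. Let $\chi(M)$ be the characteristic ideal if $M$ is finitely generated and torsion, and $\chi(M)=0$ otherwise. Put $\tau(M)=\chi(M_\tor)$.

The letter $N$ stands for an intermediate $\Z_p^c$-extension of $L/K$, $c\geq 0$. We set
$$\Theta_N=\chi(X_N),\qquad \Theta_N^\tor=\tau(X_N),\qquad \fS_N=\varprojlim_F\varprojlim_n\Sel_{p^n}(A^t/F),$$
where $F$ runs over the finite extensions of $K$ in $N$.

A place $v\in S$ has residue characteristic $p$. Over a finite Galois extension of $K_v$, the reduction of $A$ becomes an extension of an abelian variety $\bar B_v$ by a torus. The cocharacter group $Y_v$ of this torus is a lattice on which $G_{K_v}$ acts through a finite quotient. Let $h_v\leq g$ be the sum of the rank of $Y_v$ and the $p$-rank of $\bar B_v$. We call $v$ \emph{potentially ordinary} if $h_v=g$.

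\subsection{The structure of $X_L$}
In characteristic $p$ the module $X_L$ can fail to be finitely generated. Our first result says that only a free summand is responsible for this.

\begin{theorem}\label{t:structure}
The $\Lambda$-module $\fS_L$ is finitely generated. Furthermore:
\begin{enumerate}
\item[(a)] If $\chr K=p$ and some $v\in S$ is not potentially ordinary, then $X_L\simeq X_0\oplus\prod_{n=1}^\infty\Lambda$ with $X_0$ finitely generated.
\item[(b)] In all other cases $X_L$ is finitely generated. The difference $\rank X_L-\rank\fS_L$ equals $\sum_{v\in S}[K_v:\Q_p](g-h_v)$ if $K$ is a number field, and $0$ if $K$ is a function field.
\end{enumerate}
In particular, $\Theta_L^\tor$ is never zero.
\end{theorem}

The proof is in \S\ref{su:pfstructure}. In characteristic $p$, finite generation was proved in \cite{tan10} for good ordinary and split multiplicative places, and its failure in \cite[\S3.6]{tan14} for good reduction of $p$-rank zero. Over number fields, rank formulae of this kind are known (see \cite{ov}); we include the short proof because we need the statement.

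\subsection{The correction factors}

\subsubsection{The global factor}
Put $\mathrm w_K=(|A(K)_p|\cdot|A^t(K)_p|)$. If $\Gal(N/K)\simeq\Z_p$ has topological generator $\sigma$, with eigenvalues $\epsilon_j$ on $\Tp A(N)$, put $\mathrm w_N=(\prod_j(1-\epsilon_j^{-1}\sigma)(1-\epsilon_j^{-1}\sigma^{-1}))$. No $\epsilon_j$ equals $1$, as $A(K)_p$ is finite. For $c\geq 2$ put $\mathrm w_N=(1)$.

\begin{definition}
Set $\varrho_{L/L'}=\mathrm w_{L'}\cdot p_{L/L'}(\mathrm w_L)^{-1}$.
\end{definition}

For $e=d-1$ this is the global factor of \cite{tan14}, except that $|A(K)_p|^2$ stands there in place of $|A(K)_p|\cdot|A^t(K)_p|$. The two agree if $A$ has a polarization of degree prime to $p$.

\subsubsection{Two local polynomials}
Let $v\in S$, and consider the identity component of the closed fiber of the N\'eron model of $A$ over $K_v$ itself. Let $\alpha_i$ run over those Frobenius eigenvalues of its abelian quotient that are $p$-adic units. Let $\beta_j$ run over the Frobenius eigenvalues on the cocharacters of its maximal torus. Both lists are taken with multiplicities and may be empty. Set
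$$\mathsf f_v(x)=\prod_i(1-\alpha_i^{-1}x)(1-\alpha_i^{-1}x^{-1})\cdot\prod_j(1-\beta_jx)\in\Z_p[x,x^{-1}].$$
For a ramified $\Z_p$-extension $M/K_v$, let $\mathsf y_M(x)$ be the characteristic polynomial of a topological generator of $\Gal(M/K_v)$ acting on $Y_v^{G_M}$. It is a product of cyclotomic polynomials and does not depend on the generator.

Both $\mathsf f_v$ and $\mathsf y_M$ vanish at $x=1$ to order $s_v:=\rank Y_v^{G_{K_v}}$ (Lemma \ref{l:eigen}). We write $\mathsf f_v^*$ and $\mathsf y_M^*$ for their leading Taylor coefficients there.

\subsubsection{The $\cL$-invariant}\label{ss:linv}
For $v\in S$ there is a canonical exact sequence
\begin{equation}\label{e:CD}
0\to C_v\to A[p^\infty]\to D_v\to 0
\end{equation}
of $p$-divisible groups over $K_v$, in which $C_v$ comes from the formal group of a semistable model (\S\ref{su:red}). Suppose that $v$ is potentially ordinary. Choose $\Z_p$-bases $(a_i)$ of $\Hom_{K_v}(\Q_p/\Z_p,D_v)$ and $(b_j)$ of $\Hom_{K_v}(C_v,\mu_{p^\infty})$. Pulling \eqref{e:CD} back by $a_i$ and pushing it out by $b_j$, we get a Kummer class $q_{ij}\in(K_v^\times)^\wedge$. Proposition \ref{p:index} shows that both bases have $s_v$ elements and that $\det(\ord_v q_{ij})\neq0$.

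For a $\Z_p$-extension $M/K_v$, choose an isomorphism $\kappa:\Gal(M/K_v)\to\Z_p$ and put
$$\cL_M=\det\big(\kappa(\rec q_{ij})\big)\big/\det\big(\ord_v q_{ij}\big),$$
where $\rec$ is the reciprocity map. This number is well defined up to a unit, and it is $1$ if $s_v=0$. The definition follows those of \cite{mtt} and \cite{gr}.

\subsubsection{The local factors}
\begin{definition}\label{d:theta}
Set $\vartheta_{L/L'}=\prod_v\vartheta_v$, where the ideal $\vartheta_v$ of $\Lambda'$ is $(1)$ if $\Psi_v=0$, and is given as follows if $\Psi_v\neq0$.
\begin{enumerate}
\item[(a)] If $v\notin S$, then $\vartheta_v=(c_v)$.
\item[(b)] Suppose $v$ ramifies in $L'$. Then $\vartheta_v=(\mathsf y_{L'_v}(\sigma))$ if $\Gamma'_v$ is topologically generated by one element $\sigma$, and $\vartheta_v=(1)$ if $\rank\Gamma'_v\geq2$.
\item[(c)] Suppose $v\in S$ is potentially ordinary and unramified in $L'$, with Frobenius element $[v]\in\Gamma'$. Then
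$$\vartheta_v=\begin{cases}
(\mathsf f_v([v])) & \text{if }\Gamma'_v\neq0,\\
(c_v\,\cL_{L_v}\,\mathsf f_v^*/\mathsf y_{L_v}^*) & \text{if }\Gamma'_v=0\text{ and }\rank\Gamma_v=1,\\
(c_v\,\mathsf f_v(1)) & \text{if }\Gamma'_v=0\text{ and }\rank\Gamma_v\geq2.
\end{cases}$$
\item[(d)] If $v\in S$ is unramified in $L'$ and not potentially ordinary, then $\vartheta_v=0$.
\end{enumerate}
\end{definition}

\subsection{The main theorem}
\begin{theorem}\label{t:main}
For every abelian variety $A/K$ and all $d>e\geq0$,
$$\Theta_{L'}\cdot\vartheta_{L/L'}=\varrho_{L/L'}\cdot p_{L/L'}(\Theta_L).$$
\end{theorem}

The proof is completed in \S\ref{su:pfmain}. At a good ordinary place, $Y_v=0$ and $c_v=1$. At a split multiplicative place, the $q_{ij}$ are the multiplicative periods and $c_v$ is $\det(\ord_vq_{ij})$ up to a unit. In both cases we recover the factors of \cite{tan14}.

The most general earlier version known to us is that of Tan \cite{tan26}, which adds non-split multiplicative places for elliptic curves over function fields. It corresponds to $\mathsf f_v=1+x$. See \cite{bbl} for a related descent formula and \cite{ttta,tttb} for applications to main conjectures. For $d=1$ over number fields, the theorem is an Euler characteristic formula. Such formulae go back to Mazur \cite{maz}, Perrin-Riou and Schneider (see \cite{pr,sch85}) for good ordinary reduction. Multiplicative reduction was treated by Jones \cite{jones}, and additive elliptic curves over $\Q$ were studied by Delbourgo \cite{del}.

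The main new local result is Proposition \ref{p:index}, an exact formula for the index of the universal norms at a potentially ordinary place. The extension needed to make $A$ semistable may be wildly ramified, so this index cannot be read off from the semistable case. We obtain it by comparing the given local $\Z_p$-extension with the unramified one.

\subsection{A formula that never degenerates}\label{su:refined}
In this subsection $e=d-1$. Fix a topological generator $\psi$ of $\Psi$, put $t=\psi-1$, and abbreviate $M/tM$ to $M/t$. Let $Q$ be the fraction field of $\Lambda'$, and write $QM=Q\otimes_{\Lambda'}M$.

\subsubsection{The norm sequence}
Put $U_N=\varprojlim_F\prod_wA^t(F_w)^\wedge$ and $P_N=\coh^1(N,A[p^\infty])^\vee$. Global duality (\S\ref{su:duality}) gives an exact sequence
\begin{equation}\label{e:CT}
0\to\fS_N\to U_N\to P_N\to X_N\to0.
\end{equation}
Let $\W^2=\prod_v\W_v^2$ and $\W^1=\prod_v\W^1_v$ be the kernel and the cokernel of the norm map $U_L/t\to U_{L'}$. Thus $\W_v^1$ is the module of local points modulo universal norms. Define
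$$\vartheta_v^\tor=\tau(\W_v^1),\qquad \vartheta^\tor_{L/L'}=\prod_v\vartheta_v^\tor.$$
We shall prove that $\chi(\W^1_v)=\vartheta_v$. Hence $\vartheta_v^\tor=\vartheta_v$ whenever $\vartheta_v\neq0$. At the remaining places of good reduction, $\vartheta_v^\tor$ is computed in Proposition \ref{p:good}. At a bad place with $\vartheta_v=0$ we give no closed formula for this local invariant.

Let $\tS$ and $\tX$ be the kernel and the cokernel of the composite $U_L/t\to U_{L'}\to P_{L'}$. They sit in an exact sequence
\begin{equation}\label{e:I}
0\to\W^2\to\tS\to\fS_{L'}\to\W^1\to\tX\to X_{L'}\to0.
\end{equation}

\subsubsection{The height sequence}\label{ss:height}
Let $W$ be a finitely generated torsion $\Lambda$-module. Decompose its localization at $(t)$ as $\bigoplus_i(\Lambda_{(t)}/t^{n_i})e_i$ with $n_i\geq1$, and define an isomorphism
$$\eta:Q(W[t])\to Q(W/t),\qquad t^{n_i-1}e_i\mapsto e_i.$$
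If all $n_i=1$, this is the natural map. Now take $W=(X_L)_\tor$. By Proposition \ref{p:descent} there is an exact sequence $0\to\fS_L/t\to\tS\to W[t]\to0$, we have $\fS_L[t]=0$, and $Q(X_L/t)=Q\tX$. Therefore $\eta$ gives an exact sequence
\begin{equation}\label{e:II}
0\to Q(\fS_L^\dagger/t)\to Q\tS\xrightarrow{\ \eta\ }Q\tX\to Q(X_L^\dagger/t)\to0.
\end{equation}
Here $M^\dagger$ is the reflexive hull of $M$, that is, the intersection of the localizations of $M_\tf$ at the height one primes. The middle arrow is the algebraic $p$-adic height if all $n_i=1$. In general it is assembled from the derived heights, in the manner of Bertolini and Darmon \cite{bd}. We do not compare it with analytically defined heights.

\subsubsection{The regulator}
Call two $\Lambda'$-submodules $M,M'$ of a $Q$-vector space \emph{commensurable} if $M/(M\cap M')$ and $M'/(M\cap M')$ are finitely generated and torsion. In that case put
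$$[M:M']=\chi(M/(M\cap M'))\cdot\chi(M'/(M\cap M'))^{-1}.$$
Given $\Lambda'$-modules $M_i$ and an exact sequence $0\to QM_n\to\cdots\to QM_0\to0$ with differential $\partial$, define the fractional ideal
$$\vol(M_\bullet)=\prod_i\big[(M_i)_\tf\cap\ker\partial:\partial(M_{i+1})_\tf\big]^{(-1)^i},$$
provided that each pair is commensurable. It depends only on the torsion-free quotients of the $M_i$.

\begin{definition}
The regulator $\cR_{L/L'}$ is the volume of \eqref{e:I} divided by the volume of \eqref{e:II}.
\end{definition}

\begin{theorem}\label{t:refined}
Let $A/K$ be any abelian variety and let $e=d-1$. Write $\Theta_L^\tor=t^m\Theta_L^*$ with $\Theta_L^*$ prime to $t$. Then $\cR_{L/L'}$ is defined and independent of the choices made, and
$$\Theta^\tor_{L'}\cdot\vartheta^\tor_{L/L'}\cdot\cR_{L/L'}=\varrho_{L/L'}\cdot p_{L/L'}(\Theta_L^*).$$
All five factors are non-zero. Moreover $m\geq\rank_{\Lambda'}\tS-\rank_\Lambda\fS_L$, with equality if and only if all $n_i=1$.
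\end{theorem}

This is proved in \S\ref{su:pfrefined}. Two cases with $\vartheta_{L/L'}\neq0$ illustrate the regulator. If $X_L$ is torsion, then $\cR_{L/L'}=[(X_{L'})_\tf:\eta(\fS_{L'})_\tf]$ is the discriminant of the height. If instead $m=0$, then
$$\cR_{L/L'}^{-1}=[(\fS_{L'})_\tf:\fS_L^\dagger/t]\cdot[X_L^\dagger/t:(X_{L'})_\tf]$$
is a product of two global norm indices.

The use of heights and universal norms in descent is due to Schneider \cite{sch85} and Perrin-Riou \cite{pr}; see \cite{ah} for a two-variable case. Derived regulators for complexes of finitely generated modules are developed by Nekov\'a\v r \cite[\S11]{nek} and Sano \cite{sano}, and our \S\ref{su:vol} is an elementary form of that formalism. What we add is that the classical Selmer group of every abelian variety obeys such a formula, even when its dual has infinite rank, together with the determination of the local terms.

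For most directions $\Psi$, no correction is needed at all (\S\ref{su:pfgeneric}).

\begin{corollary}\label{c:generic}
Suppose $d\geq3$. There are finitely many closed subgroups of $\Gamma$, each of rank at most $2$, such that $\Theta^\tor_{L'}=p_{L/L'}(\Theta_L^\tor)$ whenever $e=d-1$ and $\Psi$ lies in none of them.
\end{corollary}

\section{Preliminaries}

\subsection{Volumes}\label{su:vol}
We keep the notation of \S\ref{su:refined}. If all $M_i$ have finitely generated torsion submodules, put $\Vol(M_\bullet)=\vol(M_\bullet)\prod_i\tau(M_i)^{(-1)^i}$.

\begin{lemma}\label{l:vol}
Assume that all the modules below have finitely generated torsion submodules.
\begin{enumerate}
\item[(a)] If $0\to M_n\to\cdots\to M_0\to0$ is exact, then $\Vol(M_\bullet)$ is defined and equals $(1)$.
\item[(b)] Suppose $f:M_i\to M_i'$ has finitely generated torsion kernel and cokernel. Replacing $M_i$ by $M'_i$ does not affect whether $\Vol(M_\bullet)$ is defined, and multiplies it by $(\chi(\coker f)/\chi(\ker f))^{(-1)^i}$.
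\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the $i$th homology of $(M_\bullet)_\tf$ is the $(i-1)$st homology of $(M_\bullet)_\tor$. The assertion follows from the multiplicativity of $\chi$.

In (b), put $M=(M_i)_\tf\subset M'=(M'_i)_\tf$. The exact sequence
$$0\to(M'\cap\ker\partial)/(M\cap\ker\partial)\to M'/M\to\partial M'/\partial M\to0$$
shows that $\vol$ is multiplied by $[M':M]^{(-1)^i}$. By (a), applied to the four-term sequence of $f$, we have $[M':M]\,\tau(M'_i)/\tau(M_i)=\chi(\coker f)/\chi(\ker f)$.
\end{proof}

\begin{lemma}\label{l:lead}
Let $W$ be a finitely generated torsion $\Lambda$-module, and write $\chi(W)=(t^m\xi)$ with $t\nmid\xi$.
\begin{enumerate}
\item[(a)] Each of $W[t]$ and $W/t$ is $\Lambda'$-torsion if and only if $m=0$. In that case $\chi(W/t)=p_{L/L'}(\xi)\,\chi(W[t])$.
\item[(b)] The two-term sequence $\eta:Q(W[t])\to Q(W/t)$ has $\Vol=(p_{L/L'}(\xi))$.
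\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is proved in \cite[\S5.1]{tan14}. For (b), multiply the $e_i$ by elements prime to $t$, which does not change $\eta$. We may then assume that they generate a submodule $W_0\simeq\bigoplus_i\Lambda/t^{n_i}$ of $W$. The quotient $W_1=W/W_0$ has characteristic ideal $(\xi)$, and $\eta$ maps $W_0[t]$ isomorphically onto $W_0/t$. Apply Lemma \ref{l:vol}(b) twice, using the exact sequence
$$0\to W_0[t]\to W[t]\to W_1[t]\to W_0/t\to W/t\to W_1/t\to0.$$
We obtain $\Vol=\chi(W_1/t)/\chi(W_1[t])$, and conclude by (a).
\end{proof}

\subsection{Small groups}\label{su:small}
Call a discrete $p$-primary group \emph{small} if it is cofinitely generated over $\Z_p$. Let $\Delta\simeq\Z_p^c$ act on a small group $H$. The groups $\coh^i(\Delta,H)$ are dual to $\Tor_i^{\Z_p[[\Delta]]}(H^\vee,\Z_p)$. Hence they are small, and a consideration of supports shows that they are all finite if $H^\Delta$ is finite.

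If $c\geq2$, then $H^\vee$ is pseudo-null. If $c=1$ and a generator $\sigma$ has eigenvalues $\epsilon_j$ on $\Vp H$, then
$$\chi(\Tp H)=\Big(\prod_j(1-\epsilon_j^{-1}\sigma)\Big),\qquad\chi(H^\vee)=\Big(\prod_j(1-\epsilon_j^{-1}\sigma^{-1})\Big).$$
If moreover all the groups $H^{\Delta^{p^n}}$ are finite, their limit under the norm maps is pseudo-isomorphic to $\Tp H$ \cite[\S2.3]{tan14}.

\subsection{Duality theorems}\label{su:duality}
Let $F$ be a non-archimedean local field. Then $\coh^1(F,A)$ is dual to $A^t(F)$, and $\coh^2(F,A)=0$. For a finite commutative group scheme over $F$, the group $\coh^2$ is dual to the group of $F$-points of the Cartier dual. See \cite[I.2, I.3, III.6, III.7]{mil}. For the unramified $\Z_p$-extension $M/K_v$ we have
\begin{equation}\label{e:unr}
|\coh^1(M/K_v,A(M))|\doteq c_v,\qquad\coh^2(M/K_v,A(M))=0,
\end{equation}
where $\doteq$ means equality up to a $p$-adic unit. The analogous $\coh^1$ for the maximal unramified extension is also finite. See \cite[I.3.8]{mil} and \cite[\S3.2]{tan14}.

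Let $F$ be a separable algebraic extension of $K_v$, and let $M/F$ be Galois with group $\Delta\simeq\Z_p^c$. Since $\coh^2(F,A)=0$, the Hochschild--Serre spectral sequence shows that the restriction $\coh^1(F,A)_p\to\coh^1(M,A)_p^\Delta$ has kernel $\coh^1(\Delta,A(M))$ and cokernel $\coh^2(\Delta,A(M))$. It also embeds $\coh^1(\Delta,\coh^1(M,A)_p)$ in $\coh^3(\Delta,A(M))$. Hence
\begin{equation}\label{e:locsurj}
\coh^1(\Delta,\coh^1(M,A)_p)=0\quad\text{if }c=1.
\end{equation}

Now let $F$ be a global field and put $\cH(F)=\bigoplus_w\coh^1(F_w,A)_p$. The localization map $\coh^1(F,A[p^\infty])\to\cH(F)$ has kernel $\Sel_{p^\infty}(A/F)$, and its cokernel is dual to $\varprojlim_n\Sel_{p^n}(A^t/F)$ \cite{gt07}. Both are small. Dualizing and passing to the limit gives \eqref{e:CT}, with $U_N$ dual to $\cH(N):=\varinjlim_F\cH(F)$. Finally, $\coh^2(F,A)_p$ injects into $\bigoplus_{w\text{ real}}\coh^2(F_w,A)$, by \cite[I.6.26(c)]{mil} and \cite{gt12}. These global results are collected in \cite[\S2.5]{tan14}.

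\section{The local norm groups}

Except in \S\ref{su:factors}, we fix $v\in S$, put $k=K_v$ and drop $v$ from the notation. Extensions of $k$ are taken inside a separable closure $k^s\subset\bar k$. Let $k_\infty=\bigcup_nk_n$ be the unramified $\Z_p$-extension of $k$.

\subsection{The reduction map}\label{su:red}
Choose a finite Galois extension $k'/k$ over which $A$ has split semistable reduction, and let $E$ be the maximal unramified extension of $k'$. Let $\mathcal A$ be the N\'eron model over $\cO_{k'}$, let $\cF$ be its formal group, and let $\bar G$ be the identity component of its closed fiber. The group $\Gal(k'/k)$ acts semilinearly on these objects.

By Raynaud's uniformization \cite{bl}, $A_{k'}$ is canonically a rigid analytic quotient $G/\Omega$. Here $G$ is an extension of an abelian scheme over $\cO_{k'}$ by the torus $\mathbb T=Y\otimes\mathbb G_m$, with the same completion along the closed fiber as $\mathcal A^0$. The valuation embeds the lattice $\Omega\subset G(k')$ in $\Q\otimes Y$ as a full lattice. For $F=k^s$ and for $F=\bar k$ we have $G(F)=\mathbb T(F)G(\cO_F)$, and hence an exact sequence of $G_k$-modules
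$$0\to\bar G(\bar\F_p)\to A(F)/\cF(\fm_F)\to(\Q\otimes Y)/\Omega\to0.$$
So the middle term is a divisible torsion group, the same for both fields. Let $D$ be its $p$-primary part. It has corank $h$, and is an extension of $\Q_p/\Z_p\otimes\Omega$ by $\bar B(\bar\F_p)_p$. For $\gamma\in G_E$ and $x\in G(k^s)$, the point $\gamma x/x$ reduces into $\mathbb T(\bar\F_p)$, which has no $p$-torsion. Thus $G_E$ acts trivially on $D$.

Since $\cF$ has finite height, $\cF(\fm_{\bar k})$ is $p$-divisible, so $A(\bar k)[p^n]\to D[p^n]$ is onto for all $n$. Viewing $D$ as an \'etale $p$-divisible group over $k$, we obtain the sequence \eqref{e:CD}. Its first term $C$ has height $2g-h$. Over $k'$, the group $C[p^n]$ is the generic fiber of $\cF[p^n]$, since both are open and closed subgroups of $A[p^n]$ with the same geometric points. Neither $C$ nor $D$ depends on $k'$. In characteristic $0$ these are the groups of Coates and Greenberg \cite{cg}. We write $\Vp\bar B$ for $\Vp(\bar B(\bar\F_p))$.

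\begin{lemma}\label{l:eigen}
As $G_k$-modules, $\Vp D\simeq\Vp\bar B\oplus(\Q_p\otimes Y)$. The eigenvalues of Frobenius on the inertia invariants of the two summands are the $\alpha_i$ and the $\beta_j$, respectively. If $M/k$ has finite residue field, then $(\Vp\bar B)^{G_M}=0$.
\end{lemma}
\begin{proof}
The Frobenius of $E/k'$ is central in $\Gal(E/k)$. It acts trivially on $Y$, and by Weil's theorem none of its eigenvalues on $\Vp\bar B$ is a root of unity. This gives the first and the last assertions.

Let $I$ be the inertia subgroup of $\Gal(k'/k)$. The image $B'$ of the endomorphism $\sum_{\iota\in I}\iota$ of $\bar B$ descends to the residue field of $k$, and $\mathrm V_\ell B'=(\mathrm V_\ell\bar B)^I$ for every prime $\ell$, including $p$. For $\ell\neq p$, the rational Tate module of the closed fiber of the N\'eron model over $k$ is the space of inertia invariants of $\mathrm V_\ell A$ \cite[\S2]{sga}, hence equals $(\mathrm V_\ell\bar G)^I$. Separate the Frobenius eigenvalues by their complex absolute values. We find that the abelian quotient of this fiber has the same Frobenius polynomial as $B'$, and that the $\beta_j$ are the eigenvalues on $Y^I$. The eigenvalues on $\Vp B'$ are the unit roots of the Frobenius polynomial of $B'$.
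\end{proof}

Passing from the inertia invariants to the $G_{k_\infty}$-invariants retains exactly the eigenvalues congruent to $1$. The other eigenvalues only contribute units to the products below.

\subsection{The kernel of reduction on $\coh^1$}
For an extension $F/k$, put
$$\cK(F)=\ker\big[\coh^1(F,A)_p\to\coh^1(F,D)\big].$$

\begin{lemma}\label{l:K}
The group $\cK(F)$ is the image of $\coh^1(F,C)$ in $\coh^1(F,A)$, and the sequence
\begin{equation}\label{e:K}
0\to\cK(F)\to\coh^1(F,A)_p\to\coh^1(F,D)\xrightarrow{\ \partial\ }\coh^2(F,C)\to0
\end{equation}
is exact. Furthermore:
\begin{enumerate}
\item[(a)] If $F/k$ is finite, then $\coh^2(F,C)=\Hom_F(C,\mu_{p^\infty})^\vee$ is small and divisible, and $|\cK(F)/p\cK(F)|\leq p^{2g}$.
\item[(b)] If $F$ contains a $\Z_p$-extension of $k$, then $\coh^2(F,C)=0$.
\item[(c)] If $F$ contains a ramified $\Z_p$-extension of $k$, then $\cK(F)=0$.
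\end{enumerate}
\end{lemma}
\begin{proof}
The composite $\coh^1(F,A[p^\infty])\to\coh^1(F,A)_p\to\coh^1(F,D)$ is the map induced by \eqref{e:CD}. Indeed, this is clear over the perfect closure of $F$, and passing to that field does not change $\coh^1(F,D)$. The first arrow is onto, and $\coh^2(F,A[p^\infty])=\coh^2(F,A)_p=0$. This proves the first assertions.

Part (a) follows from local duality and the inclusion $\coh^1(F,C)/p\subset\coh^2(F,C[p])$. For (b), note that restriction on $\coh^2(-,C[p^n])$ is dual to the norm on the points of the Cartier dual. In a $\Z_p$-tower these finite groups of points stabilize, after which the norm is multiplication by the degree.

Part (c) is due to Coates and Greenberg \cite{cg} in characteristic $0$. We give an argument that applies in both characteristics. Let $F'\supset k'$ be a finite Galois extension of $F$, with group $\mathcal G$. It suffices to show that $\coh^1(\mathcal G,\cF(\fm_{F'}))=0$. The field $F$ is deeply ramified, so $\Tr_{F'/F}(\fm_{F'})=\fm_F$; see \cite[\S2]{cg}, and \cite[\S3.6]{tan14} for characteristic $p$.

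Take a cocycle whose values have coordinates of valuation at least $a_0>0$. Choose $x\in\cO_{F'}$ whose trace has valuation $\varepsilon\leq a_0/4$. Let $F_1\subset F'$ be a $\mathcal G$-stable finite extension of $k'$ containing $x$ and these coordinates. Let $\mathfrak a_a\subset F_1$ be the set of elements of valuation at least $a$. For $a>0$,
$$\cF(\mathfrak a_a)/\cF(\mathfrak a_{2a})\simeq\Lie\cF\otimes\mathfrak a_a/\mathfrak a_{2a}$$
is an $\cO_{F_1}$-module with a semilinear action of $\mathcal G$, so its $\coh^1$ is killed by $\Tr x$. For $a\geq a_0$, its natural map to $\cF(\mathfrak a_{a-\varepsilon})/\cF(\mathfrak a_{2a-2\varepsilon})$ factors through multiplication by $\Tr x$. Hence a cocycle with values in $\cF(\mathfrak a_a)$ can be moved into $\cF(\mathfrak a_{3a/2})$ by the coboundary of an element of $\cF(\mathfrak a_{a-\varepsilon})$. As $F_1$ is complete, iteration shows that the given cocycle is a coboundary.
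\end{proof}

\begin{lemma}\label{l:nonord}
If $\chr k=p$ and $h<g$, then $\cK(k)[p]$ is infinite.
\end{lemma}
\begin{proof}
Let $A'$ be the dual of $A/C[p]$, and let $\phi:A'\to A^t$ be the isogeny dual to the quotient map. The image of $\coh^1(k,C[p])$ in $\coh^1(k,A)$ lies in $\cK(k)[p]$, and it is dual to $A^t(k)/\phi A'(k)$.

The group $C$ has dimension $g$ and height $2g-h$, so its dual has dimension $g-h>0$. Therefore $\ker\phi$ is not \'etale, and the differential $d\phi$ is singular. Let $A'_n$ and $A^t_n$ be the $n$th congruence subgroups of $A'(k)$ and $A^t(k)$ for the N\'eron models, and let $q$ be the order of the residue field. The map $A'_n/A'_{2n}\to A^t_n/A^t_{2n}$ is the reduction of $d\phi$ modulo $\fm_k^n$, so $[A^t_n:\phi A'_n]\geq q^n$. Both $[A'(k):A'_n]$ and $[A^t(k):A^t_n]$ are constant multiples of $q^{gn}$. Hence $\phi A'(k)$ cannot have finite index in $A^t(k)$.
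\end{proof}

\begin{proposition}\label{p:ord}
Suppose $h=g$. Then $\cK(F)$ is finite for every finite extension $F/k$. The group $\cK(k_\infty)$ is small, and $\chi(\cK(k_\infty)^\vee)=(\prod_i(1-\alpha_i^{-1}\sigma))$, where $\sigma$ is the Frobenius of $k_\infty/k$.
\end{proposition}
\begin{proof}
We first compute $\cK(E)$. The group $\cF[p^\infty]$ is of multiplicative type. Over $\cO_E$ it is therefore $\Xi\otimes\mu_{p^\infty}$, where $\Xi=\Hom_{\bar\F_p}(\mu_{p^\infty},\bar G)$. Put $J=\coh^1(\cO_E,\cF[p^\infty])$. Kummer theory and the valuation of $E$ give an isomorphism of $\Gal(E/k)$-modules
$$\coh^1(E,C)/J\simeq\Q_p/\Z_p\otimes\Xi.$$

The image of $J$ in $\coh^1(E,A[p^\infty])$ is exactly $\Q_p/\Z_p\otimes A(E)$. Indeed, $J$ dies in $\coh^1(E,A)$ because $\coh^1(\cO_E,\mathcal A)=0$. Conversely, $A(E)/\cF(\fm_E)$ is torsion, and the Kummer classes of points of $\cF(\fm_E)$ come from $J$. It follows that $\cK(E)$ is the cokernel of the connecting map
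$$\bar\partial:D=D(E)\to\Q_p/\Z_p\otimes\Xi.$$

For $x\in\bar G(\bar\F_p)[p^n]$, the fiber of $A[p^n]\to D[p^n]$ over $x$ extends to a torsor over $\cO_E$, namely the connected component of $\mathcal A^0[p^n]$ through $x$. So $\bar\partial$ kills $\bar B(\bar\F_p)_p$, and its image is divisible of corank at most $\rank Y$. On the other hand, by Hilbert's Theorem 90 every $\mathbb T[p^n]$-torsor over $E$ is a fiber of $p^n:\mathbb T\to\mathbb T$. The uniformization maps such a fiber equivariantly to $A$, so its class dies in $\coh^1(E,A)$. Thus the image of $\bar\partial$ contains $\Q_p/\Z_p\otimes Y$, and hence equals it. We conclude that
$$\cK(E)\simeq\Q_p/\Z_p\otimes\Hom_{\bar\F_p}(\mu_{p^\infty},\bar B),\qquad\text{so that}\qquad\cK(E)^\vee\simeq\Tp\bar B^t(\bar\F_p).$$
A $\Gal(k'/k)$-invariant polarization of $\bar B$ now gives $\Q_p\otimes\cK(E)^\vee\simeq\Vp\bar B$.

In particular, $\cK(E)^{G_k}$ is finite. The kernel of $\coh^1(k,A)\to\coh^1(E,A)$ has finite exponent, because $\coh^1(E/k',A(E))$ is finite. So $\cK(k)$ has finite exponent. By Lemma \ref{l:K}(a) it is finite, and $|\cK(k)[p]|=|\cK(k)/p\cK(k)|\leq p^{2g}$.

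The same holds over every finite extension of $k$. Hence $|\cK(k_\infty)[p]|\leq p^{2g}$, and $\cK(k_\infty)$ is small. Since $E/k'k_\infty$ has degree prime to $p$, the kernel and the cokernel of $\cK(k_\infty)\to\cK(E)^{G_{k_\infty}}$ are killed by $[k':k]$. Therefore $\Q_p\otimes\cK(k_\infty)^\vee\simeq(\Vp\bar B)^{G_{k_\infty}}$, and Lemma \ref{l:eigen} gives the characteristic ideal.
\end{proof}

\subsection{The index of the universal norms}
Let $F$ be an extension of $k$, and let $M/F$ be a $\Z_p$-extension with group $\Delta$. Consider the composite
$$f_M:\coh^1(F,A)_p\to\coh^1(F,D)\to\coh^1(M,D)^\Delta.$$
The second arrow is onto, with kernel $\coh^1(\Delta,D(M))$. So \eqref{e:K} gives an exact sequence
\begin{equation}\label{e:f}
0\to\cK(F)\to\ker f_M\to\coh^1(\Delta,D(M))\xrightarrow{\ \partial\ }\coh^2(F,C)\to\coker f_M\to0.
\end{equation}

The map $f_M$ also factors through $\coh^1(M,A)_p^\Delta$. If $M$ contains a ramified $\Z_p$-extension of $k$, Lemma \ref{l:K} identifies $f_M$ with the restriction map for $A$, and so
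\begin{equation}\label{e:fram}
\ker f_M=\coh^1(\Delta,A(M)),\qquad\coker f_M=\coh^2(\Delta,A(M)).
\end{equation}
If $F=k$ and $M=k_\infty$, take the $\Delta$-cohomology of \eqref{e:K} over $k_\infty$, which is a short exact sequence. With \eqref{e:unr} and \eqref{e:locsurj}, this gives an exact sequence and an isomorphism
\begin{equation}\label{e:funr}
\begin{gathered}
0\to\coh^1(\Delta,A(k_\infty))\to\ker f_{k_\infty}\to\cK(k_\infty)^\Delta\to0,\\
\coker f_{k_\infty}\simeq\coh^1(\Delta,\cK(k_\infty)).
\end{gathered}
\end{equation}

The next lemma is a form of a result of Schneider \cite{sch87}; see also \cite{cg}.

\begin{lemma}\label{l:euler}
If $\chr k=0$ and $F=k$, then $\corank\ker f_M-\corank\coker f_M=[k:\Q_p](g-h)$.
\end{lemma}
\begin{proof}
The source of $f_M$ has corank $g[k:\Q_p]$. The group $\coh^2(k,D)$ vanishes, being a quotient of $\coh^2(k,A[p^\infty])$. So Tate's Euler characteristic formula gives $\corank\coh^1(k,D)=h[k:\Q_p]+\corank D(k)$. Since $\coh^1(\Delta,D(M))$ has the same corank as $D(k)$, the target of $f_M$ has corank $h[k:\Q_p]$.
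\end{proof}

\begin{proposition}\label{p:index}
Suppose $h=g$. The matrix $(\ord q_{ij})$ of \S\ref{ss:linv} is square of size $s$ and non-singular. Let $M/k$ be a ramified $\Z_p$-extension with group $\Delta$. Then $\coh^1(\Delta,A(M))$ and $\coh^2(\Delta,A(M))$ are small of the same corank, and they are finite if and only if $\cL_M\neq0$. In that case the second group is zero, and
$$|\coh^1(\Delta,A(M))|\doteq c_v\,\cL_M\,\mathsf f^*/\mathsf y^*_M.$$
\end{proposition}
\begin{proof}
Write $z(f)=|\ker f|/|\coker f|$ when both groups are finite. To begin with, let $M/k$ be any $\Z_p$-extension, with an isomorphism $\kappa:\Delta\to\Z_p$, and put $\delta=\kappa^{-1}(1)$. Cup product with $\kappa$ is the natural map
$$u:D(k)\to D(M)/(\delta-1)D(M)=\coh^1(\Delta,D(M)).$$
By Lemma \ref{l:eigen}, the generalized $1$-eigenspace of $\delta$ on $\Vp D(M)$ lies in $\Q_p\otimes Y$, so $\delta$ acts trivially on it. Hence $z(u)$ is defined. Lemma \ref{l:lead}(b), applied to $D(M)^\vee$ over $\Z_p[[\Delta]]$, gives
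$$z(u)\doteq e_M:=\prod_{\zeta\neq1}(1-\zeta),$$
where $\zeta$ runs over the eigenvalues of $\delta$ on $\Vp D(M)$.

The map $\partial\circ u:D(k)\to\coh^2(k,C)$ sends $x$ to $\pm\partial x\cup\kappa$. The class $q\cup\kappa\in\coh^2(k,\mu_{p^n})$ has invariant $\pm\kappa(\rec q)/p^n$. So on Tate modules, in the basis $(a_i)$ and the basis dual to $(b_j)$, the map $\partial\circ u$ has the matrix $\pm(\kappa(\rec q_{ij}))$. Its target is divisible, and $\cK(k)$ is finite. By \eqref{e:f}, therefore, $z(f_M)$ is defined if and only if this matrix is square and non-singular, and then
\begin{equation}\label{e:compare}
z(f_M)\cdot e_M\doteq|\cK(k)|\cdot[D(k):D(k)_{\mathrm{div}}]\cdot\det(\kappa(\rec q_{ij})).
\end{equation}
The first two factors on the right do not depend on $M$.

Take $M=k_\infty$, with $\kappa\circ\rec=\ord$. By \eqref{e:funr}, \eqref{e:unr}, Proposition \ref{p:ord} and Lemma \ref{l:lead}(a), the number $z(f_{k_\infty})$ is defined and $z(f_{k_\infty})\doteq c_v\prod_i(1-\alpha_i)$. Since $D(k)$ has corank $s$, this proves the first assertion. Lemma \ref{l:eigen} gives $e_{k_\infty}\doteq\prod_i(1-\alpha_i)\prod_{\beta_j\neq1}(1-\beta_j)$. So the left side of \eqref{e:compare} is $c_v\mathsf f^*$ for $M=k_\infty$.

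Now let $M$ be ramified. Its residue field is finite, so $e_M=\mathsf y_M^*$ by Lemma \ref{l:eigen}. The source and the target of $\partial$ in \eqref{e:f} both have corank $s$, and $\coker f_M$ is divisible. The remaining assertions follow from \eqref{e:fram}, on dividing \eqref{e:compare} for $M$ by \eqref{e:compare} for $k_\infty$.
\end{proof}

\subsection{The modules $\W^i_v$}\label{su:factors}
Let $e=d-1$, and let $v$ be any place of $K$. The $v$-part of $\cH(L)$ is coinduced from the $\Gamma_v$-module $\coh^1(L_v,A)_p$. Put $W_v^i=\coh^i(\Psi_v,A(L_v))^\vee$ and $\Lambda'_v=\Z_p[[\Gamma'_v]]$. Shapiro's lemma and \S\ref{su:duality} give
$$\W_v^i=\Lambda'\,\widehat\otimes_{\Lambda'_v}W_v^i\qquad(i=1,2).$$
The ring $\Lambda'$ is finite and free over a power series ring over $\Lambda'_v$. Hence this induction is exact, preserves torsion-freeness and ranks, preserves and reflects finite generation, and extends characteristic ideals.

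\begin{proposition}\label{p:factors}
We have $\chi(\W_v^1)=\vartheta_v$. The module $\W^2_v$ is free of finite rank, and it is zero if $\vartheta_v\neq0$. Both modules vanish for almost all $v$. Outside case \textup{(d)} of Definition \ref{d:theta} they are finitely generated of the same rank. In case \textup{(d)}, if $K$ is a number field, then $\rank\W_v^1-\rank\W^2_v=[K_v:\Q_p](g-h_v)$.
\end{proposition}
\begin{proof}
If $\Psi_v=0$, both modules vanish. Assume $\Psi_v\neq0$. If $v\notin S$, then $\Gamma'_v=0$ and \eqref{e:unr} applies. So let $v\in S$. By \eqref{e:fram}, the modules $W_v^1$ and $W_v^2$ are dual to the kernel and the cokernel of $f_M$ for $F=L'_v$ and $M=L_v$.

Suppose $\Gamma'_v=0$. Then $W_v^2$ is free of finite rank over $\Z_p$, by \eqref{e:f} and Lemma \ref{l:K}(a). If $h=g$, apply Proposition \ref{p:index}. If $h<g$, apply Lemma \ref{l:euler} in characteristic $0$. In characteristic $p$, Lemma \ref{l:nonord} shows that $W^1_v$ is not finitely generated.

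Suppose $\Gamma'_v\neq0$. By Lemma \ref{l:K}(b) and \eqref{e:f}, we have $W_v^2=0$ and an exact sequence
\begin{equation}\label{e:W}
0\to\coh^1(\Psi_v,D(L_v))^\vee\to W_v^1\to\cK(L'_v)^\vee\to0.
\end{equation}
By Lemma \ref{l:lead}(a), applied to the pseudo-null $\Z_p[[\Gamma_v]]$-module $D(L_v)^\vee$, the first term has the same characteristic ideal as $D(L'_v)^\vee$.

If $L'_v/k$ is ramified, then $\cK(L'_v)=0$. Lemma \ref{l:eigen} and \S\ref{su:small} now give the ideal of Definition \ref{d:theta}(b), because the eigenvalues of an automorphism of finite order of a lattice are stable under inversion.

Otherwise $L'_v=k_\infty$, and the first term of \eqref{e:W} has characteristic ideal generated by $\prod_i(1-\alpha_i^{-1}[v]^{-1})\prod_j(1-\beta_j[v])$. If $h=g$, Proposition \ref{p:ord} supplies the remaining factor of $\mathsf f_v([v])$. Let $h<g$. In characteristic $0$, Lemma \ref{l:euler} and \eqref{e:funr} show that $\cK(k_\infty)^\vee$ is finitely generated of rank $[k:\Q_p](g-h)$. In characteristic $p$, Lemma \ref{l:nonord} and \eqref{e:funr} show that $\cK(k_\infty)^\Delta[p]$ is infinite, so $W^1_v$ is not finitely generated.
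\end{proof}

\subsection{Good reduction of arbitrary $p$-rank}
Let $C^*$ be the Cartier dual of $C$, and put $C^*(F)=\bigcup_nC^*[p^n](F)$. For instance, $C^*(F)=A^t(F)_p$ if $h=0$.

\begin{proposition}\label{p:good}
Suppose $e=d-1$ and that $v\in S$ is a place of good reduction, unramified in $L'$. Then
$$\vartheta_v^\tor=\prod_i(1-\alpha_i^{-1}[v]^{-1})\cdot\chi\big(\varprojlim C^*(F)\big)\Lambda',$$
where the limit, a $\Lambda'_v$-module, is taken under the norms over the finite extensions $F$ of $k$ in $L'_v$.
\end{proposition}
\begin{proof}
Take $k'=k$, and let $F/k$ be finite. The group $C^*$ extends to a $p$-divisible group over $\cO_k$ whose \'etale quotient is that of $\mathcal A^t[p^\infty]$. This quotient has finitely many $F$-points. A formal group of finite height also has finitely many torsion points over $\cO_F$. So $C^*(F)$ is finite. Hence $\coh^2(F,C)=0$, and $\coh^1(F,C)/p^n\simeq\coh^2(F,C[p^n])$ is dual to $C^*[p^n](F)$.

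The isogeny $\mathcal A\to\mathcal A/\cF[p^n]$ is bijective on points over the residue field, and it is multiplication by $p^n$ on formal groups. So the kernel of $\coh^1(F,C[p^n])\to\coh^1(F,A)$ is $\cF(\fm_F)/p^n$. In the limit, the kernel of $\coh^1(F,C)\to\cK(F)$ is divisible. It follows that the torsion subgroup of $\cK(F)^\vee$ is $C^*(F)$, compatibly with norms.

As $\coh^2(k,C)=0$, the sequence \eqref{e:W} is exact also when $\Gamma'_v=0$. In that case $D(L_v)$ is finite, so the first term has order $|D(k)|\doteq\prod_i(1-\alpha_i)$, and we are done.

If $L'_v=k_\infty$, it remains to identify the torsion of $\cK(k_\infty)^\vee=\varprojlim\cK(k_n)^\vee$. It contains $\varprojlim C^*(k_n)$, which is finitely generated over $\Z_p$. Conversely, \eqref{e:f} and \eqref{e:funr} over $k_n$ show that $[v]^{p^n}-1$ is injective on $\cK(k_\infty)^\vee$. So a cyclic torsion submodule is finite modulo $[v]^{p^n}-1$, and its image in $\cK(k_n)^\vee$ lies in $C^*(k_n)$.
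\end{proof}

\section{The global cohomology groups}

\subsection{The restriction maps}
For a global field $F$ we have $\coh^2(F,A[p^\infty])=\coh^2(F,A)_p$, and this group is detected at the real places (\S\ref{su:duality}). Real places split completely in $L$. So $\coh^2(N,A[p^\infty])\to\coh^2(L,A[p^\infty])$ is injective for every $N$. With $\Delta=\Gal(L/N)$, the Hochschild--Serre spectral sequence therefore gives an exact sequence and an injection
\begin{equation}\label{e:HS}
\begin{gathered}
0\to\coh^1(\Delta,A(L)_p)\to\coh^1(N,A[p^\infty])\to\coh^1(L,A[p^\infty])^\Delta\to\coh^2(\Delta,A(L)_p),\\
\coh^1(\Delta,\coh^1(L,A[p^\infty]))\hookrightarrow\coh^3(\Delta,A(L)_p).
\end{gathered}
\end{equation}
Put $Z_N=A(N)_p^\vee$. The next proposition follows the method of \cite[\S4]{tan14}.

\begin{proposition}\label{p:descent}
Suppose $e=d-1$. Then $t$ is injective on $U_L$, $P_L$ and $\fS_L$, and there are exact sequences
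$$0\to\fS_L/t\to\tS\to X_L[t]\to0,\qquad0\to X_L/t\to\tX\to Z_L[t]\to0.$$
\end{proposition}
\begin{proof}
By \eqref{e:locsurj} and Shapiro's lemma, $\coh^1(\Psi,\cH(L))=0$; that is, $U_L[t]=0$. Since $\Psi$ has cohomological dimension one, \eqref{e:HS} gives $P_L[t]=0$ and an exact sequence $0\to P_L/t\to P_{L'}\to Z_L[t]\to0$. The map $U_L/t\to P_L/t$ thus has kernel $\tS$, and its cokernel is $X_L/t$. This yields the second sequence. The first comes from the long exact homology sequence for multiplication by $t$ on the complex $U_L\to P_L$.
\end{proof}

\begin{proposition}\label{p:control}
The groups $\coh^1(\Gamma,\coh^1(L,A[p^\infty]))$ and $\coker[\coh^1(L,A[p^\infty])^\Gamma\to\cH(L)^\Gamma]$ are small. For $H=\Sel_{p^\infty}(A/L)^\Gamma$, the quotient $H/pH$ is finite. The group $H[p]$ is infinite if and only if $\chr K=p$ and $h_v<g$ for some $v\in S$.
\end{proposition}
\begin{proof}
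The first group is small by \eqref{e:HS}. We work modulo the Serre category of small groups. By the snake lemma, this does not affect the finiteness of $H/pH$ or of $H[p]$. By \eqref{e:HS} and \S\ref{su:duality}, both arrows in
$$\coh^1(L,A[p^\infty])^\Gamma\longleftarrow\coh^1(K,A[p^\infty])\longrightarrow\cH(K)$$
become isomorphisms. So the map in the statement, whose kernel is $H$, can be replaced by $\cH(K)\to\cH(L)^\Gamma$.

By \eqref{e:unr}, the places outside $S$ together contribute a finite kernel and no cokernel. At $v\in S$ the map is
$$\coh^1(K_v,A)_p\to\coh^1(K_v,D_v)\to\coh^1(L_v,D_v)^{\Gamma_v},$$
by Lemma \ref{l:K}. The first arrow has kernel $\cK(K_v)$ and small cokernel. The second has small kernel and cokernel. Thus the cokernel in the statement is small, and $H\simeq\bigoplus_{v\in S}\cK(K_v)$ modulo small groups. In characteristic $0$ each $\cK(K_v)$ is small. In characteristic $p$ we apply Lemma \ref{l:K}(a), Lemma \ref{l:nonord} and Proposition \ref{p:ord}.
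\end{proof}

\subsection{The torsion of $\fS_N$}
\begin{lemma}\label{l:global}
We have $\tau(\fS_N)\chi(Z_N)=\mathrm w_N$. If $e=d-1$, then
$$\varrho_{L/L'}=\chi(Z_L[t])\cdot\tau(\fS_{L'})\cdot p_{L/L'}(\tau(\fS_L))^{-1}.$$
\end{lemma}
\begin{proof}
Put $\fT_N=\varprojlim_FA^t(F)_p$. It is finitely generated over $\Z_p$, and finite if $N=K$, so it is a torsion module. There is an exact sequence
$$0\to\fT_N\to\fS_N\to\varprojlim_F\Tp\Sel_{p^\infty}(A^t/F).$$
The restriction $\Sel_{p^\infty}(A^t/F)\to\Sel_{p^\infty}(A^t/N)$ has finite kernel, by \S\ref{su:small}. Let $X^t$ be the dual of its target, and put $\Lambda_N=\Z_p[[\Gal(N/K)]]$. The last term of the sequence then embeds in
$$\varprojlim_F\Hom_{\Z_p}(X^t_{\Gal(N/F)},\Z_p)\simeq\Hom_{\Lambda_N}(X^t,\Lambda_N),$$
where the homomorphisms are continuous and the isomorphism is induced by $f\mapsto(x\mapsto\sum_\gamma f(\gamma^{-1}x)\gamma)$. This module is torsion-free, so $(\fS_N)_\tor=\fT_N$. The first formula now follows from \S\ref{su:small}, as $A$ and $A^t$ are isogenous.

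Since $Z_L/t=Z_{L'}$ is torsion, Lemma \ref{l:lead}(a) gives $\chi(Z_{L'})=p_{L/L'}(\chi(Z_L))\chi(Z_L[t])$. This implies the second formula.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The proof of Theorem \ref{t:structure}}\label{su:pfstructure}
Let $\fm$ be the maximal ideal of $\Lambda$. The Selmer group is countable, so $X_L/\fm X_L$ is a product $\F_p^I$ with $I$ finite or countable. The product $\Pi=\Lambda^I$ is projective among compact $\Lambda$-modules. Choose a continuous map $\Pi\to P_L$ inducing an isomorphism $\Pi/\fm\Pi\to X_L/\fm X_L$. By Nakayama's lemma $\Pi\to X_L$ is onto, hence so is $\Pi\oplus U_L\to P_L$. Let $R$ be the kernel of the latter map. By \eqref{e:CT} we have an exact sequence
\begin{equation}\label{e:R}
0\to\fS_L\to R\to\Pi\to X_L\to0.
\end{equation}

We claim that $R$ is finitely generated. Consider the exact sequence
$$\coh_1(\Gamma,P_L)\to R_\Gamma\to\Pi_\Gamma\oplus(U_L)_\Gamma\to(P_L)_\Gamma.$$
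By Proposition \ref{p:control}, both $\coh_1(\Gamma,P_L)$ and the kernel of $(U_L)_\Gamma\to(P_L)_\Gamma$ are finitely generated over $\Z_p$. Hence so is the kernel of $R_\Gamma\to\Pi_\Gamma$. The image of this map is $R'=\ker[\Pi_\Gamma\to(X_L)_\Gamma]$. Since $\Pi_\Gamma$ has no $p$-torsion and $\Pi_\Gamma/p\simeq(X_L)_\Gamma/p$, the snake lemma gives $R'/pR'\simeq(X_L)_\Gamma[p]$. This group is finite, again by Proposition \ref{p:control}. So $R/\fm R$ is finite, and the claim follows. By \eqref{e:R}, $\fS_L$ is finitely generated too.

Let $\ell_i\in\Hom_\Lambda(R,\Lambda)$, $i\in I$, be the coordinates of $R\to\Pi$. This module of homomorphisms is noetherian. So there is a finite set $I_0\subset I$ such that $\ell_i=\sum_{j\in I_0}a_{ij}\ell_j$ for each $i\notin I_0$, with $a_{ij}\in\Lambda$. Replacing the coordinate $x_i$ by $x_i-\sum_ja_{ij}x_j$, for all $i\notin I_0$, is a continuous automorphism of $\Pi$ that moves the image of $R$ into $\Lambda^{I_0}$. Therefore $X_L\simeq X_0\oplus\Lambda^{I\setminus I_0}$ with $X_0$ finitely generated. Proposition \ref{p:control} says exactly when $I$ is infinite. This proves (a) and the first assertion of (b).

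We prove the rank formula by induction on $d$. For $d=0$ it holds because $A$ and $A^t$ are isogenous. For $d\geq1$ choose $L'$ with $e=d-1$. By Proposition \ref{p:descent} and \eqref{e:I},
\begin{align*}
\rank X_L-\rank\fS_L&=\rank\tX-\rank\tS\\
&=\rank X_{L'}-\rank\fS_{L'}+\rank\W^1-\rank\W^2.
\end{align*}
Proposition \ref{p:factors} completes the induction.\qed

\subsection{The proof of Theorem \ref{t:refined}}\label{su:pfrefined}
By Theorem \ref{t:structure} and Proposition \ref{p:descent}, the modules $\tS$ and $\fS_{L'}$ are finitely generated, while $X_L/t$, $\tX$ and $X_{L'}$ have finitely generated torsion submodules. By \eqref{e:I}, the torsion submodule of $\W^1$ is finitely generated as well. In particular $\vartheta_{L/L'}^\tor=\tau(\W^1)\neq0$. As $\W^2$ is free, Lemma \ref{l:vol}(a) shows that the volume of \eqref{e:I} is defined and equals
\begin{equation}\label{e:volI}
\frac{\tau(\tX)}{\tau(\tS)}\cdot\frac{\tau(\fS_{L'})}{\Theta_{L'}^\tor\cdot\vartheta_{L/L'}^\tor}.
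\end{equation}

Put $W=(X_L)_\tor$. We have two exact sequences
$$0\to\fS_L/t\to\tS\to W[t]\to0,\qquad0\to W/t\to X_L/t\to(X_L)_\tf/t\to0,$$
each with $\Vol=(1)$. Splice them along $\eta$, to get a sequence with terms
$$(M_3,M_2,M_1,M_0)=(\fS_L/t,\ \tS,\ X_L/t,\ (X_L)_\tf/t).$$
Its index at $M_1$ is the product of $[(M_1)_\tf\cap\ker\partial:(W/t)_\tf]$ and $[(W/t)_\tf:\eta(W[t])_\tf]$. Its other indices are those of the two short exact sequences. By Lemma \ref{l:lead}(b), it therefore has $\Vol=p_{L/L'}(\Theta_L^*)^{-1}$.

We pass from this sequence to \eqref{e:II} by Lemma \ref{l:vol}(b). Let $M$ be $X_L$ or $\fS_L$. A product of copies of $\Lambda$ is its own reflexive hull, and the reflexive hull of a finitely generated module is its double dual. So by Theorem \ref{t:structure}, $M^\dagger/M_\tf$ is finitely generated and pseudo-null, and $M^\dagger/t$ is torsion-free over $\Lambda'$. By Lemma \ref{l:lead}(a), the kernel and the cokernel of $M_\tf/t\to M^\dagger/t$ are torsion with the same characteristic ideal. Thus replacing $M_\tf/t$ by $M^\dagger/t$ leaves $\Vol$ unchanged.

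Next, the surjection $\fS_L/t\to(\fS_L)_\tf/t$ has kernel $(\fS_L)_\tor/t$. Its characteristic ideal is $p_{L/L'}(\tau(\fS_L))$, because $\fS_L[t]=0$. Finally, the injection $X_L/t\to\tX$ has cokernel $Z_L[t]$. Hence the volume of \eqref{e:II} is defined and equals
\begin{equation}\label{e:volII}
\frac{\tau(\tX)}{\tau(\tS)}\cdot\frac{p_{L/L'}(\tau(\fS_L))}{\chi(Z_L[t])\cdot p_{L/L'}(\Theta_L^*)}.
\end{equation}
This ideal does not depend on $\psi$ or on the $e_i$. Dividing \eqref{e:volI} by \eqref{e:volII} and using Lemma \ref{l:global}, we obtain the formula.

For the last assertion, note that $m=\sum_in_i$, while the number of indices $i$ is $\rank_{\Lambda'}W[t]=\rank_{\Lambda'}\tS-\rank_\Lambda\fS_L$.\qed

\subsection{The proof of Theorem \ref{t:main}}\label{su:pfmain}
First let $e=d-1$. By Theorem \ref{t:structure} and Nakayama's lemma over $\Lambda_{(t)}$, we have $p_{L/L'}(\Theta_L)\neq0$ if and only if $Q(X_L/t)=Q\tX$ vanishes. If $Q\tX\neq0$, then \eqref{e:I} shows that $X_{L'}$ or $\W^1$ is not torsion. By Proposition \ref{p:factors}, both sides of the formula are then zero.

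Suppose $Q\tX=0$. Then $X_L$ and $X_{L'}$ are torsion and $m=0$. By Theorem \ref{t:structure}(b), $\fS_L$ and $\fS_{L'}$ are torsion too. So all terms of \eqref{e:II} vanish, and then all terms of \eqref{e:I} are torsion. Thus $\cR_{L/L'}=(1)$ and $\vartheta^\tor_{L/L'}=\vartheta_{L/L'}$, and the formula is that of Theorem \ref{t:refined}.

For general $e$, descend from $L$ to $L'$ by a chain of steps of relative rank one, and combine the formulae for the steps after projecting them to $\Lambda'$. The global factors telescope to $\varrho_{L/L'}$. It remains to see that the factors at a place $v$ multiply to $\vartheta_v$.

In case (d) of Definition \ref{d:theta}, the step at which $v$ becomes unramified contributes $0$. In the other cases, only a step at which the rank of the decomposition group drops from $2$ to $1$, or from $1$ to $0$, can contribute. If at most one such step occurs, the product is visibly $\vartheta_v$. If both occur, we are in the last line of (c). Let $M/K_v$ be the local $\Z_p$-extension between the two steps. The product is generated by $\mathsf f_v(1)c_v$ if $M$ is unramified, and by $\mathsf y_M(1)c_v\cL_M\mathsf f_v^*/\mathsf y_M^*$ if $M$ is ramified. These two numbers are equal if $s_v=0$, and both vanish if $s_v>0$.\qed

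\subsection{The proof of Corollary \ref{c:generic}}\label{su:pfgeneric}
Put $W=(X_L)_\tor$ and $W'=X_L^\dagger/(X_L)_\tf$. Both are finitely generated, by Theorem \ref{t:structure}. For a prime $\mathfrak P$ of $\Lambda$, let $\Gamma_{\mathfrak P}=\{\gamma\in\Gamma:\gamma-1\in\mathfrak P\}$. Since $\Lambda/\mathfrak P$ is a quotient of $\Z_p[[\Gamma/\Gamma_{\mathfrak P}]]$, the rank of $\Gamma_{\mathfrak P}$ is at most the height of $\mathfrak P$. Our list consists of the following subgroups:
\begin{itemize}
\item the $\Gamma_{\mathfrak P}$, for the associated primes $\mathfrak P$ of $W\oplus W'$ of height at most $2$;
\item the saturations of the $\Gamma_v$ of rank at most $2$, for $v$ in $S$ or of bad reduction.
\end{itemize}

Suppose that $\Psi$ lies in none of them. Then $\vartheta_{L/L'}=(1)$, so $\W^1$ is pseudo-null. So is $Z_L[t]$, as $d\geq3$. By \eqref{e:I} and Proposition \ref{p:descent}, it follows that $\Theta^\tor_{L'}=\tau(X_L/t)$.

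Every associated prime of $(W\oplus W')[t]$ in $\Lambda$ has height at least $3$, so this module is pseudo-null over $\Lambda'$. The torsion submodule of $(X_L)_\tf/t$ is $W'[t]$. By Lemma \ref{l:lead}(a), we conclude that $\tau(X_L/t)=\chi(W/t)=p_{L/L'}(\Theta_L^\tor)$.\qed

\begin{thebibliography}{TTT26b}

\bibitem[AH06]{ah} A. Agboola and B. Howard, \emph{Anticyclotomic Iwasawa theory of CM elliptic curves}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[BBL14]{bbl} A. Bandini, F. Bars and I. Longhi, \emph{Characteristic ideals and Selmer groups}, arXiv:1404.2788.

\bibitem[BD95]{bd} M. Bertolini and H. Darmon, \emph{Derived $p$-adic heights}, Amer. J. Math. \textbf{117} (1995).

\bibitem[BL91]{bl} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991).

\bibitem[CG96]{cg} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996).

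\bibitem[De98]{del} D. Delbourgo, \emph{Iwasawa theory for elliptic curves at unstable primes}, Compositio Math. \textbf{113} (1998).

\bibitem[GT07]{gt07} C. D. Gonz\'alez-Avil\'es and K.-S. Tan, \emph{A generalization of the Cassels--Tate dual exact sequence}, Math. Res. Lett. \textbf{14} (2007).

\bibitem[GT12]{gt12} C. D. Gonz\'alez-Avil\'es and K.-S. Tan, \emph{On the Hasse principle for finite group schemes over global function fields}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[Gr94]{gr} R. Greenberg, \emph{Trivial zeros of $p$-adic $L$-functions}, Contemp. Math. \textbf{165} (1994).

\bibitem[SGA7]{sga} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[Jo89]{jones} J. W. Jones, \emph{Iwasawa $L$-functions for multiplicative abelian varieties}, Duke Math. J. \textbf{59} (1989).

\bibitem[Ma72]{maz} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972).

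\bibitem[MTT86]{mtt} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986).

\bibitem[Mi86]{mil} J. S. Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

\bibitem[Ne06]{nek} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[OV03]{ov} Y. Ochi and O. Venjakob, \emph{On the ranks of Iwasawa modules over $p$-adic Lie extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003).

\bibitem[PR92]{pr} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa et hauteurs $p$-adiques}, Invent. Math. \textbf{109} (1992).

\bibitem[Sa23]{sano} T. Sano, \emph{Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures}, arXiv:2308.08875.

\bibitem[Sc85]{sch85} P. Schneider, \emph{$p$-adic height pairings II}, Invent. Math. \textbf{79} (1985).

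\bibitem[Sc87]{sch87} P. Schneider, \emph{Arithmetic of formal groups and applications I: Universal norm subgroups}, Invent. Math. \textbf{87} (1987).

\bibitem[Ta10]{tan10} K.-S. Tan, \emph{A generalized Mazur's theorem and its applications}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[Ta14]{tan14} K.-S. Tan, \emph{Selmer groups over $\Z_p^d$-extensions}, Math. Ann. \textbf{359} (2014). Section numbers refer to arXiv:1205.3907.

\bibitem[Ta26]{tan26} K.-S. Tan, \emph{$p$-adic $L$-functions for elliptic curves over global function fields}, arXiv:2603.10576.

\bibitem[TTT26a]{ttta} K.-S. Tan, F. Trihan and K.-W. Tsoi, \emph{Iwasawa Main Conjecture for ordinary semistable elliptic curves over global function fields}, arXiv:2603.11615.

\bibitem[TTT26b]{tttb} K.-S. Tan, F. Trihan and K.-W. Tsoi, \emph{Specialisations of the Burungale--Castella--Skinner main conjecture to $\Z_p$-lines}, arXiv:2608.26791.

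\end{thebibliography}
\end{document}
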